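\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Distillable and Bound Nonclassicality in Quantum Metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states of light can be turned, by linear optics and heralding on any number of copies, into a probe that beats the standard quantum limit. The answer is a single-copy test that holds for all mixed and multimode states: for some mode, a $2\times2$ operator matrix linear in the density operator must fail to be positive. Some nonclassical states keep this matrix positive, so their nonclassicality is bound. For every state, the best distillable gains in displacement and in phase sensing coincide. Both equal $\eta/(1-\eta)$, where $\eta$ is the best single-photon efficiency that can be heralded from the state. We evaluate this gain exactly for all Gaussian states, lossy Fock states, and decohered cat states. Two questions of Kwon, Tan, Volkoff, and Jeong are answered in the negative.
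\end{abstract}
\maketitle

A state of light is called classical when it is a mixture of coherent states, that is, when its Glauber-Sudarshan representation~\cite{Glauber}
$$
\rho=\int d\boldsymbol\alpha\,P_\rho(\boldsymbol\alpha)\ket{\boldsymbol\alpha}\bra{\boldsymbol\alpha}
$$
has a probability distribution as its weight. Classical probes obey the standard quantum limit (SQL), so nonclassicality is necessary for better sensing~\cite{Rivas}. Kwon, Tan, Volkoff, and Jeong~\cite{Kwon} and, independently, Yadin {\it et al.}~\cite{Yadin} made this quantitative within the resource theory of linear optics~\cite{Tan17}. Their metrological power $\cM$ is the excess of the quadrature quantum Fisher information (QFI) over its classical maximum. It detects every nonclassical state that is pure or Gaussian, but it vanishes on many nonclassical mixed states. Reference~\cite{Kwon} left open whether such states always help in phase sensing, and whether an advantage in phase sensing implies one in displacement sensing.

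Later work produced further metrological measures~\cite{Ge}, bounds on conversion rates~\cite{Ferrari}, and no-concentration theorems for restricted operations~\cite{Lee}. Every nonclassical state is known to help in some estimation task tailored to it~\cite{Tan21}, which does not decide the matter for displacement or phase. On the constructive side, particular protocols distill squeezing from particular families of states~\cite{Heersink,Filip,Fiurasek25}. Berry and Lvovsky proved that heralded linear optics cannot undo loss~\cite{Berry}, a bound that is attained for states with at most one photon~\cite{Berry06}. To our knowledge, no necessary and sufficient condition for distillability has been given, and no nonclassical state has been shown to be undistillable.

In this Letter, we provide both. We introduce a monotone $\cH$ that cannot be increased by taking copies or by postselection, and prove that a metrological advantage can be distilled {\it if and only if} $\cH>0$. We then show that the distillable displacement sensitivity, phase sensitivity, squeezing, and single-photon efficiency of any state are all fixed by one number. The input state is arbitrary, with no assumption on its rank or energy. Proofs are given in the Supplemental Material.

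{\it Resource theory with heralding.---}
Consider finitely many modes with total photon number $\hat N$. A complex unit vector $\mu$ defines the mode $a_\mu=\sum_k\mu_k^*a_k$ and the quadrature $X_\mu=(a_\mu+a_\mu^\dagger)/\sqrt2$. With $I_F$ denoting the QFI, the metrological power of Ref.~\cite{Kwon} is
\begin{equation}
\cM(\rho)=\max\Big\{\tfrac12\max_\mu I_F(\rho,X_\mu)-1,\,0\Big\}.
\end{equation}
We use the free operations of Refs.~\cite{Yadin,Berry}. These are finite protocols built from classical ancillas, passive unitaries, displacements, and arbitrary destructive measurements, with feed-forward and postselection. Let $\cR(\rho)$ be the trace-norm closure of the set of states obtainable with nonzero probability from finitely many copies of $\rho$. We call its elements {\it reachable} and define the {\it distillable metrological power}
\begin{equation}
\cM_D(\rho):=\sup_{\sigma\in\cR(\rho)}\cM(\sigma).
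\end{equation}
Heralding takes place before the probe meets the signal, so no sensing data are discarded. The quantity $\cM_D$ is a gain per probe sent. Bounds that also charge for failed preparations~\cite{Yadin,Kiryu} address a different cost.

Our central object is the operator matrix
\begin{equation}
\label{block}
B_t(\rho,a)=\begin{pmatrix}\rho&a\rho\\ \rho a^\dagger&\;a\rho a^\dagger+t\rho\end{pmatrix},
\end{equation}
regarded as a quadratic form on finite superpositions of Fock states. We define the {\it hyponormality defect}
\begin{equation}
\cH(\rho):=\inf\{t\ge0: B_t(\rho,a_\mu)\ge0\ \text{for all }\mu\},
\end{equation}
with $\inf\emptyset=\infty$. The name comes from operator theory: $B_0\ge0$ says that $a^\dagger$ is hyponormal for the inner product $\bra u\rho\ket v$, which is the first of the Halmos-Bram conditions for subnormality~\cite{Halmos}. As a witness of nonclassicality, it is an instance of the positivity of normally ordered squares~\cite{Shchukin}. The results below give it an operational role. We write $\cL_\eta$ for loss with transmissivity $\eta$ on every mode.

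\begin{theorem}
\label{thm:H}
The defect $\cH$ has the following properties.
\begin{enumerate}
\item $\cH=0$ on classical states, and each set $\{\rho:\cH(\rho)\le t\}$ is closed and convex.
\item $\cH(\rho\otimes\sigma)=\max\{\cH(\rho),\cH(\sigma)\}$.
\item $\cH(\sigma)\le\cH(\rho)$ for every $\sigma\in\cR(\rho)$.
\item $\cM(\rho)\le\cH(\rho)$.
\item $\cH(\cL_\eta(\rho))\le\eta/(1-\eta)$.
\end{enumerate}
\end{theorem}

The third property fails for $\cM$, which heralding can increase. It holds for $\cH$ however small the success probability is.

{\it Nonclassicality and distillable metrological power.---}
By Theorem~\ref{thm:H}, states with $\cH=0$ yield no advantage. Our main result is that all other states do. Let $\rho_\tau\propto\tau^{\hat N/2}\rho\,\tau^{\hat N/2}$ be the state left after beam splitters of transmissivity $\tau$ when no photon is reflected.

\begin{theorem}
\label{thm:crit}
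Every state satisfies $\cM(\rho)\le\cM_D(\rho)\le\cH(\rho)$, and
\begin{equation}
\cM_D(\rho)>0\iff\cH(\rho)>0 .
\end{equation}
Moreover, $\lim_{\tau\to0}\cM_D(\rho_\tau)/\tau=\cH(\rho)$.
\end{theorem}

Distillability is thus always certified by a negative eigenvalue of a finite matrix built from Fock matrix elements of one copy. Exchanging the off-diagonal blocks of $B_0$ gives a matrix that is positive for every state. The condition $B_0\ge0$ therefore plays the part that a positive partial transpose plays for bound entanglement~\cite{Horodecki}. Here it is necessary as well as sufficient for undistillability.

\begin{corollary}[Bound nonclassicality]
\label{cor:bound}
The state
$$
\rho_b=\frac{1}{5+e^2}\Big[3\ket0\bra0+2\ket1\bra1+\sum_{k\ge0}\frac{2^k}{k!}\ket k\bra k\Big]
$$
is nonclassical, yet $\cM_D(\rho_b)=0$.
\end{corollary}

This is a mixture of a phase-randomized laser pulse and a single photon of efficiency $2/5$. By Theorem~\ref{thm:H}, it cannot be activated by combining it with other undistillable states.

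We next describe what a distillable state yields. Let $s_\eta=(1-\eta)\ket0\bra0+\eta\ket1\bra1$, and let $\eta_D(\rho)$ be the largest $\eta$ with $s_\eta\in\cR(\rho)$.

\begin{theorem}
\label{thm:rate}
For every state $\rho$,
\begin{equation}
\cM_D(\rho)=\frac{\eta_D(\rho)}{1-\eta_D(\rho)} .
\end{equation}
The set $\cR(\rho)$ contains $\cL_{\eta_D}(\sigma)$ for every state $\sigma$ of any number of modes. The infimum of the quadrature variances of finite-energy states in $\cR(\rho)$ is $(1-\eta_D)/2$.
\end{theorem}

In particular, any state with metrological power $\cM$ yields single photons of efficiency $\cM/(1+\cM)$. It also yields squeezed light whose sensitivity under homodyne detection comes arbitrarily close to the QFI of the original state.

The protocol behind both theorems keeps the symmetric mode of many copies and measures all the rest jointly. As in Gaussification~\cite{Browne}, a central limit theorem makes the state Gaussian. The new step is to retain the collective fluctuations of an operator that witnesses $B_0\not\ge0$. In the limit, the kept mode is a lossy version of a mode on which photon {\it addition} can be simulated by photon subtraction together with a measurement of those fluctuations. This extends to general mixed states a mechanism known for the squeezed vacuum~\cite{Fiurasek05}.

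{\it Examples.---}
For $\rho=\sum_kp_k\ket k\bra k$, the defect is the least $t\ge0$ such that
\begin{equation}
\label{klyshko}
kp_k^2\le p_{k-1}\big[(k+1)p_{k+1}+tp_k\big]\quad(k\ge1).
\end{equation}
At $t=0$ these are Klyshko's inequalities~\cite{Klyshko}, which are known to be weaker than classicality~\cite{Simon}. Their violation is therefore exactly the condition for distillability.

Every pure state other than a coherent state has $\cM_D=\infty$. A lossy Fock state $\cL_\eta(\ket k\bra k)$ with $k\ge1$ has $\cM_D=\cH=\eta/(1-\eta)$, whereas $\cM(s_\eta)=0$ for all $\eta\le1/2$.

For a multimode Gaussian state with covariance matrix $V$ (equal to $\openone$ for the vacuum) and symplectic form $\Omega$, we find $\cM_D=\cH$ and
\begin{equation}
\label{gauss}
\eta_D=\min\{\eta\ge0:V-(1-\eta)\openone+i\eta\Omega\ge0\}.
\end{equation}
The loss bound of Ref.~\cite{Berry} is thus attained by all Gaussian states. For one mode with variances $V_-<1<V_+$, this gives $\cM_D=(V_+-1)(1-V_-)/(V_+V_--1)$, which saturates the limit on squeezing derived in Ref.~\cite{Fiurasek25}.

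The decohered cat states of Ref.~\cite{Kwon} are
$$
\rho_\Gamma\propto\ket\alpha\bra\alpha+\ket{-\alpha}\bra{-\alpha}+\Gamma\big(\ket\alpha\bra{-\alpha}+\ket{-\alpha}\bra\alpha\big),
$$
with $-1<\Gamma<1$. For them,
\begin{equation}
\label{cat}
\cM_D(\rho_\Gamma)=\cH(\rho_\Gamma)=\frac{4|\alpha|^2|\Gamma|}{1-\Gamma^2}.
\end{equation}
This is positive for all $\Gamma\neq0$, including the odd cats missed by $\cM$. It is of first order in the coherence, while $\cM\simeq4|\alpha|^2\Gamma^2$ for large $|\alpha|$. A pure cat of amplitude $\alpha_0$ sent through $\cL_\eta$ has $\cM_D=\frac{\eta}{1-\eta}\frac{y}{\sinh y}$ with $y=2(1-\eta)|\alpha_0|^2$. Here $\cH$ is exact and is exponentially smaller than the loss bound.

{\it Quantum phase estimation assisted by heralding.---}
For a phase shift on the first mode, the SQL reads $I_F(\sigma,a_1^\dagger a_1)\le4\av{a_1^\dagger a_1}_\sigma$~\cite{Rivas}. Reference~\cite{Kwon} showed that $\cM>0$ suffices to violate it after a linear optical unitary. With heralding, this implication becomes an identity.

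\begin{theorem}
\label{thm:phase}
For every state $\rho$,
\begin{equation}
\sup_{\sigma\in\cR(\rho)}\frac{I_F(\sigma,a_1^\dagger a_1)}{4\av{a_1^\dagger a_1}_\sigma}=1+\cM_D(\rho),
\end{equation}
where $\sigma$ ranges over states with $0<\av{a_1^\dagger a_1}_\sigma<\infty$.
\end{theorem}

We can now answer both questions of Ref.~\cite{Kwon}. First, a negative $P$ function does not imply enhanced phase sensing: $\rho_b$ gives none, even with many copies and postselection. Second, enhanced phase sensing does not imply $\cM>0$. The state
\begin{equation}
\label{counter}
\rho_c=\tfrac{99}{100}\,s_{1/4}+\tfrac1{100}\ket\psi\bra\psi,\qquad \ket\psi=\tfrac{\ket2+\ket{22}}{\sqrt2},
\end{equation}
beats the phase SQL although $\cM(\rho_c)=0$. By Theorem~\ref{thm:phase}, this difference between the two tasks disappears under distillation.

{\it Remarks.---}
The states that are useless for displacement and phase sensing under heralded linear optics are exactly those with $B_0\ge0$ for every mode. This set is strictly larger than the classical one. Every state outside it can produce all states of light, up to a fixed loss.

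Our protocol uses a collective measurement, as the resource theory permits, and we have not estimated its success probability. Whether photon counters alone can reach the same limits is open. We also do not claim that $\cM_D=\cH$ for every state. Equality is proved here in the weak-field limit and for the pure, lossy Fock, Gaussian, and cat states above.

\clearpage
\onecolumngrid
\section{Supplemental Material}

\section{Preliminaries}
Let $\cD$ be the span of the Fock states. The condition $B_t(\rho,a)\ge0$ means that, for all $u,v\in\cD$,
\begin{equation}
\label{q}
q_t(u,v):=\bra u\rho\ket u+2\re\bra ua\rho\ket v+\bra va\rho a^\dagger\ket v+t\bra v\rho\ket v\ge0 .
\end{equation}
The ladder operators act on the test vectors, so $q_t$ is defined for every $\rho$ and is linear and trace-norm continuous in $\rho$. By truncation, Eq.~\eqref{q} extends to all $u,v$ with finite mean photon number.

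We call a state {\it regular} if all moments of $\hat N$ are finite. For $0<\tau<1$ the state $\sigma_\tau$ is regular, and $\sigma_\tau\to\sigma$ as $\tau\to1$. For a quadrature or number operator $G$ we use the variational form of the QFI~\cite{Macieszczak},
\begin{equation}
\label{var}
I_F(\sigma,G)=\sup_L\Phi_G(L),\qquad \Phi_G(L)=2\av{i[G,L]}_\sigma-\av{L^2}_\sigma ,
\end{equation}
where $L$ is Hermitian with finitely many nonzero Fock matrix elements. When $\av{G^2}<\infty$, such $L$ approximate any bounded one in $\Phi_G$, and maximizing entry by entry in the eigenbasis of $\sigma$ gives the usual spectral formula. Otherwise we take Eq.~\eqref{var} as the definition. It shows that $I_F$ and $\cM$ are lower semicontinuous.

It is convenient to allow a {\it memory}. This is a system into which modes can be moved, on which any operation can be applied, and from which nothing returns to the optical network. It is discarded at the end. Operations on the memory commute with all later optical operations, so they amount to one destructive measurement of the modes that were moved. A memory therefore adds no power. Reachability is transitive, because the normalized output of a heralded operation depends continuously on the input wherever the success probability is nonzero. We omit normalization factors when no confusion can arise.

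\begin{lemma}
\label{lem:tap}
The state $\sigma_\tau$ is reachable from $\sigma$. Let $F=\sum_jg_j(a)\otimes T_j$ be a finite sum, where the $g_j$ are polynomials in annihilation operators and the $T_j$ are bounded maps between memory spaces. If $\omega$ is regular and $F\omega F^\dagger\neq0$, then $F\omega F^\dagger$ is reachable from $\omega$. For polynomials $g,h$,
\begin{equation}
\label{comm}
g(a)\,\cL_\eta(\omega)\,h(a)^\dagger=\cL_\eta\big(g(\sqrt\eta a)\,\omega\,h(\sqrt\eta a)^\dagger\big).
\end{equation}
\end{lemma}
\begin{proof}
Mix a mode with vacuum at transmissivity $\tau$. The amplitude for $k$ reflected photons is
$$E_k(\tau)=(1-\tau)^{k/2}\,\tau^{a^\dagger a/2}a^k/\sqrt{k!}.$$
Do this for every mode and move the reflected modes to the memory. Applying there a finite linear combination of Fock bras tensored with the $T_j$ realizes a Kraus operator proportional to $\tau^{\hat N/2}F$. Taking $F=1$ gives the first claim, and $\tau\to1$ gives the second. The $E_k(\eta)$ are the Kraus operators of $\cL_\eta$, and $aE_k(\eta)=\sqrt\eta E_k(\eta)a$ gives Eq.~\eqref{comm}.
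\end{proof}

For a state $\omega$, a mode $a$, and operators $U,W$ with $\av{WW^\dagger}>0$, define
\begin{equation}
\label{w}
w_\omega(U,W):=-\frac{\av{UU^\dagger}+2\re\av{WU^\dagger a}+\av{a^\dagger WW^\dagger a}}{\av{WW^\dagger}} .
\end{equation}
The numerator is $\sum_kq_0(U\ket k,W\ket k)$, summed over the Fock basis. For $W=1$ and $c=a+U$, expansion gives
\begin{equation}
\label{rld}
1+w_\omega(U,1)=2\re\av{[c,a^\dagger]}-\av{cc^\dagger}.
\end{equation}
The supremum of the right side is the right-logarithmic-derivative Fisher information~\cite{Yuen} of a complex displacement. If $\omega$ is regular, $W\in\{1,a^\dagger\}$, and $U$ is a bounded operator plus a polynomial in ladder operators, then truncating $U$ at a large photon number changes $w_\omega(U,W)$ arbitrarily little. In strict inequalities we may therefore take such $U$ to be bounded.

\begin{lemma}
\label{lem:qfi}
Let $\sigma$ be regular, $X=(a+a^\dagger)/\sqrt2$, and $L$ as in Eq.~\eqref{var}. Then
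$$
w_\sigma\big(-iL/\sqrt2-a,\,1\big)=\frac{\Phi_X(L)}2-1,\qquad
w_\sigma\big(-iL/2-a^\dagger a,\,a^\dagger\big)=\frac{\Phi_{a^\dagger a}(L)}{4\av{a^\dagger a}}-1 .
$$
\end{lemma}
\begin{proof}
The first identity is Eq.~\eqref{rld} with $c=-iL/\sqrt2$. For the second, the three terms in the numerator of Eq.~\eqref{w} are
$$
\tfrac14\av{L^2}-\tfrac12\av{i[a^\dagger a,L]}+\av{(a^\dagger a)^2},\qquad-2\av{a^{\dagger2}a^2},\qquad\av{a^{\dagger2}a^2}.
$$
Their sum is $\av{a^\dagger a}-\Phi_{a^\dagger a}(L)/4$.
\end{proof}

We need the quantum central limit theorem~\cite{CLT} in the following form. Second moments are understood as Hilbert-Schmidt products, $\av{RS}=\Tr[(R^\dagger\omega^{1/2})^\dagger S\omega^{1/2}]$.

\begin{lemma}
\label{lem:clt}
Let $\av{a^\dagger a}_\omega<\infty$. Let each $R_k$ be a real combination of $x$ and $p$ plus a bounded Hermitian operator, with $\av{R_k}=0$ and $C_{kl}=\av{R_kR_l}$. For real $\xi$, put $\mathsf W_n(\xi)=(e^{i\xi\cdot R/\sqrt n})^{\otimes n}$. Then
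$$
\lim_{n\to\infty}\Tr\big[\omega^{\otimes n}\,\mathsf W_n(\xi_1)\cdots\mathsf W_n(\xi_m)\big]=e^{-S},\qquad
S=\tfrac12\sum_j\xi_j^TC\xi_j+\sum_{j<l}\xi_j^TC\xi_l .
$$
The limit is the expectation of the corresponding product in a centered Gaussian state with second moments $C$.
\end{lemma}
\begin{proof}
Write $e^{i\xi_j\cdot R/\sqrt n}=1+\delta_j$. By the spectral theorem, $n\av{\delta_j}\to-\xi_j^TC\xi_j/2$. Also $\sqrt n\,\delta_j\omega^{1/2}\to i\xi_j\cdot R\,\omega^{1/2}$ in Hilbert-Schmidt norm, and likewise for $\delta_j^\dagger$ with the opposite sign. Hence $n\av{\delta_j\delta_l}\to-\xi_j^TC\xi_l$. A product of three or more $\delta$'s has expectation $o(1/n)$, since its inner factors are uniformly bounded and tend strongly to zero. The expectation for one copy is therefore $1-S/n+o(1/n)$, and we raise it to the power $n$.
\end{proof}

The following proposition is the core of all our achievability results.

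\begin{proposition}[Distillation of single photons]
\label{prop}
Let $\omega$ be a state of one mode $a$ and a memory, with $\av{a^\dagger a}<\infty$. If $w_\omega(Y,1)>t>0$ for some bounded operator $Y$ on the joint system, then $s_\eta$ is reachable from $\omega$ for some $\eta>t/(1+t)$.
\end{proposition}

\begin{proof}
{\it 1. Choice of $\eta$.}
Put $c=a+Y$. Displace $\omega$ so that $\av a=0$, conjugate $c$ by the same displacement, and subtract from $c$ its mean. This leaves $\av{[c,a^\dagger]}$ unchanged and does not increase $\av{cc^\dagger}$. We still have $c=a+Y$, with a new bounded $Y$ of mean zero. Equation~\eqref{rld} gives $2|\av{[c,a^\dagger]}|>1+t+\av{cc^\dagger}$, and hence
\begin{equation}
\label{amgm}
|\av{[c,a^\dagger]}|^2>(1+t)\av{cc^\dagger}.
\end{equation}
Write $Y=Y_1+iY_2$ with $Y_j$ Hermitian. Since $[x,p]=i$, we can subtract from $Y_j$ a real combination of $x$ and $p$ to obtain $Z_j$ with $\av{[Z_j,x]}=\av{[Z_j,p]}=0$. Let $R=(x,p,Z_1,Z_2)$, and consider the linear forms
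$$
d=z\,a^\dagger+z'a+e,\qquad e=\zeta_1Z_1+\zeta_2Z_2,\qquad(z,z',\zeta_1,\zeta_2)\in\mathbb C^4 .
$$
Let $\nu$ be the minimum of $\av{d^\dagger d}$ subject to $z=1$. It is attained, because a positive semidefinite form attains its minimum on a finite-dimensional affine space. The operator $c^\dagger$ is such a form, with $z^*=\av{[c,a^\dagger]}$. By Eq.~\eqref{amgm}, $\nu<1/(1+t)$. We set $\eta=1-\nu>t/(1+t)$.

{\it 2. The Gaussian limit is a lossy state.}
The Hermitian form $Q(d)=\av{d^\dagger d}-\nu|z|^2$ is positive semidefinite and vanishes at some $d$ with $z=1$. It satisfies
$$
Q(d)-Q(d^\dagger)=\eta\,(|z|^2-|z'|^2)+\av{[e^\dagger,e]}.
$$
These are the commutators one obtains by writing $a=\sqrt\eta\,b$, where $b$ is a canonical mode commuting with $Z_1$ and $Z_2$.

Any positive semidefinite matrix is the matrix of second moments of a centered Gaussian vector. Indeed, write it as a Gram matrix of vectors $f_k$, and take the fields $a(f_k)+a^\dagger(f_k)$ in the vacuum of an auxiliary Fock space. We thus obtain operators $b,\tilde Z_1,\tilde Z_2$ with the commutators above and a Gaussian unit vector $\Psi$ such that
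$$
\big\|(\sqrt\eta\,z\,b^\dagger+\sqrt\eta\,z'b+\zeta_1\tilde Z_1+\zeta_2\tilde Z_2)\Psi\big\|^2=Q(d).
$$
By the Stone-von Neumann theorem the space factorizes as $\mathcal F\otimes\mathcal K$, where $\mathcal F$ is the Fock space of $b$ and the $\tilde Z_j$ act on $\mathcal K$. Define
$$\gamma=(\cL_\eta\otimes\mathrm{id})(\ket\Psi\bra\Psi).$$
Loss replaces $b$ by $\sqrt\eta\,b+\sqrt\nu\,b_{\rm vac}$, and the vacuum term restores $\nu|z|^2$. So $\gamma$ is a centered Gaussian state in which $(b,\tilde Z)$ has the same second moments as $(a,Z)$ has in $\omega$. The null vector of $Q$ gives
\begin{equation}
\label{null}
b^\dagger\Psi=(\lambda b+\tilde e)\Psi
\end{equation}
for some $\lambda\in\mathbb C$ and some complex combination $\tilde e$ of $\tilde Z_1,\tilde Z_2$.

{\it 3. Heralding a photon in the limit.}
Let $\mathcal S$ be the span of the vectors $b^j\tilde e^k\Psi$. It is invariant under $b$. It is also invariant under $b^\dagger$, since Eq.~\eqref{null} gives
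$$b^\dagger b^j\tilde e^k\Psi=b^j\tilde e^k(\lambda b+\tilde e)\Psi-j\,b^{j-1}\tilde e^k\Psi .$$
The Taylor series of a displacement operator converges on a Gaussian vector, so the closure of $\mathcal S$ contains $e^{\beta b^\dagger-\beta^*b}\Psi$ for all $\beta$. Displacement operators span a strongly dense subalgebra of the bounded operators on $\mathcal F$. The closure of $\mathcal S$ therefore contains $(\ket1\bra0\otimes1)\Psi$. This is a product of $\ket1$ with a vector in $\mathcal K$, and it is nonzero because a Gaussian state has positive vacuum probability.

On each $b^j\Psi$, the operator $\tilde e^k$ is a limit of finite differences of the Weyl operators $e^{i(\xi_3\tilde Z_1+\xi_4\tilde Z_2)}$. Given $\epsilon>0$, we can thus find finite linear combinations $G_0,\dots,G_m$ of these Weyl operators such that the normalized reduced state of $\sum_jb^jG_j\Psi$ on $\mathcal F$ is within $\epsilon$ of $\ket1\bra1$. Define a regular state of the mode and an $(m+1)$-level memory by
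$$
\tilde\gamma=\sum_{j,l=0}^m\Tr_{\mathcal K}\big[G_j\gamma G_l^\dagger\big]\otimes\ket j\bra l .
$$
By Lemma~\ref{lem:tap} we can apply $\sum_j\eta^{-j/2}b^j\otimes\bra j$ to $\tilde\gamma$. By Eq.~\eqref{comm} the result is $\cL_\eta$ of the reduced state just described, so it is within $\epsilon$ of $s_\eta$. It remains to show that $\tilde\gamma$ is reachable from $\omega$.

{\it 4. Finitely many copies.}
Take $\omega^{\otimes n}$. With a passive unitary, isolate the symmetric mode $A=n^{-1/2}\sum_{i=1}^na_i$ and move everything else to the memory. Let $G_j^{(n)}$ be the same linear combination as $G_j$, formed from the operators $\mathsf W_n(0,0,\xi_3,\xi_4)$ of Lemma~\ref{lem:clt}. It need not commute with $A$, so we use its vacuum matrix element
$$g_j={}_A\bra0G_j^{(n)}\ket0_A .$$
This operator acts on the memory alone and is bounded uniformly in $n$. Apply a Kraus operator proportional to $\sum_jg_j\otimes\ket j$, and discard all of the memory except the new register. The resulting unnormalized state $\omega_n$ has matrix elements
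\begin{equation}
\label{elements}
\bra{k,j}\omega_n\ket{k',l}=\Tr\Big[\omega^{\otimes n}\;\ket{k'}\bra0_A\;G_l^{(n)\dagger}\;\ket0\bra0_A\;G_j^{(n)}\;\ket0\bra k_A\Big].
\end{equation}
Each operator $\ket k\bra{k'}_A$ is an integral of the displacements $\mathsf W_n(\xi_1,\xi_2,0,0)$ against an integrable function that does not depend on $n$. By Lemma~\ref{lem:clt} and dominated convergence, Eq.~\eqref{elements} tends to the same expression evaluated in $\gamma$. There the $G_j$ commute with all operators on $\mathcal F$, so the limit is $\bra{k,j}\tilde\gamma\ket{k',l}$.

Finally, $\av a=0$ implies $\Tr[\omega^{\otimes n}A^\dagger A]=\av{a^\dagger a}$. Hence $\Tr[\omega_nA^\dagger A]\le\av{a^\dagger a}\sum_j\|g_j\|^2$ is bounded uniformly in $n$. The weight of $\omega_n$ at large photon numbers is thus uniformly small, and convergence of the matrix elements implies $\omega_n\to\tilde\gamma$ in trace norm.
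\end{proof}

\section{Proof of Theorem~1}
\begin{proof}
Let $\mathcal C_t$ be the set of positive trace-class operators, on any number of modes, that satisfy Eq.~\eqref{q} for every $a=a_\mu$.

{\it 1. Classical states and convexity.}
For a fixed number of modes, $\mathcal C_t$ is a closed convex cone, since $q_t$ is linear and continuous in $\rho$. For a coherent state with $a\ket{\boldsymbol\alpha}=\alpha\ket{\boldsymbol\alpha}$ we have $q_0(u,v)=|\av{\boldsymbol\alpha|u}+\alpha\av{\boldsymbol\alpha|v}|^2\ge0$. So all classical states lie in $\mathcal C_0$.

{\it 2. Tensor products.}
Let $\rho,\sigma\in\mathcal C_t$. Any mode of the joint system is $a=c_1a'+c_2a''$, where $a'$ and $a''$ are modes of the two parts, $c_i\ge0$, and $c_1^2+c_2^2=1$. The form $B_t(\rho,a')\otimes B_t(\sigma,a'')$ is positive. Label the blocks of each factor by $0$ and $1$, and evaluate the form on
$$\ket{00}\otimes u+\big(c_1\ket{10}+c_2\ket{01}\big)\otimes v .$$
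With $\chi=\rho\otimes\sigma$, the value is $\bra u\chi\ket u+2\re\bra ua\chi\ket v$ plus the expectation in $v$ of
$$
c_1^2(a'\chi a'^\dagger+t\chi)+c_2^2(a''\chi a''^\dagger+t\chi)+c_1c_2(a'\chi a''^\dagger+a''\chi a'^\dagger)=a\chi a^\dagger+t\chi .
$$
Thus $\chi\in\mathcal C_t$. The reverse inequality follows by discarding one part, which is covered next.

{\it 3. Monotonicity.}
A passive unitary permutes the modes $a_\mu$. A displacement $a\to a+\beta$ replaces $q_t(u,v)$ by $q_t(u'+\beta v',v')$, where $u',v'$ are the oppositely displaced test vectors. Both therefore preserve $\mathcal C_t$. A measurement outcome with effect $T$ on a set of modes $B$ gives $\sum_k\bra{e_k}\rho\ket{e_k}_B$, with $e_k=T^{1/2}\ket k$. Testing $\rho$ on $u\otimes e$ and $v\otimes e$ shows that $\bra e\rho\ket e_B\in\mathcal C_t$ for $e\in\cD$, and by closedness for every $e$. Copies and classical ancillas are covered by parts 1 and 2. Each branch of a protocol is a composition of these steps, and coarse-graining and limits stay in the closed cone.

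{\it 4. Bound on $\cM$.}
Let $\rho\in\mathcal C_t$ be regular, and let $U=-iL/\sqrt2-a_\mu$. Summing $q_t(U\ket k,\ket k)\ge0$ over the Fock basis gives $w_\rho(U,1)\le t$. By Lemma~\ref{lem:qfi}, $\cM(\rho)\le t$. For general $\rho\in\mathcal C_t$, apply this to $\rho_\tau\in\mathcal C_t$ and use lower semicontinuity.

{\it 5. Loss.}
Let $\eta<1$ and $t=\eta/(1-\eta)$. By part 1 we may assume that $\rho$ is a pure state in $\cD$. Let $\Xi$ be the joint state of the transmitted and lost light, and let $b$ be the lost mode matching $a$. Then $a\Xi=\sqrt t\,b\Xi$. With $\tilde u=(\bra u\otimes1)\Xi$ and $\tilde v=(\bra v\otimes1)\Xi$, the form of $\cL_\eta(\rho)$ is
$$
q_t(u,v)=\|\tilde u\|^2+2\sqrt t\re\av{\tilde v|b\tilde u}+t\|b\tilde v\|^2+t\|\tilde v\|^2=\|\tilde u+\sqrt t\,b^\dagger\tilde v\|^2\ge0 .
$$
\end{proof}

\section{Proof of Theorems 2 and 3}
\subsection{Proof of Theorem~3}
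\begin{proof}
We first show that every $\cL_\eta(\sigma)$ is reachable from $s_\eta$. The case $\eta=0$ is trivial. Let $\ket{D_k}$ be the normalized symmetric superposition of the states in which $k$ of $n$ modes hold one photon each. It is obtained from $\ket1^{\otimes n}$ by a polynomial in annihilation operators. Its overlap with the state having $k$ photons in the symmetric mode and vacuum in the others is $[n!/((n-k)!\,n^k)]^{1/2}$, which tends to one.

Let $\psi=\sum\psi_{k_1\dots k_r}\ket{k_1,\dots,k_r}\in\cD$. By Lemma~\ref{lem:tap}, $rn$ copies of $s_\eta$ give $\cL_\eta$ of the state $\sum\psi_{k_1\dots k_r}\ket{D_{k_1}}\cdots\ket{D_{k_r}}$. Uniform loss commutes with passive unitaries, so the state of the $r$ symmetric modes tends to $\cL_\eta(\ket\psi\bra\psi)$. General $\sigma$ follow by taking limits and discarding purifying modes.

In particular, $\cR(\rho)$ contains lossy squeezed vacua with variance arbitrarily close to $(1-\eta_D)/2$. The Cram\'er-Rao bound for homodyne detection reads
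\begin{equation}
\label{cr}
1+\cM(\sigma)\ge\frac1{2\,\mathrm{Var}(\sigma,X_\mu)},
\end{equation}
and it gives $\cM_D\ge\eta_D/(1-\eta_D)$.

Conversely, let $\sigma\in\cR(\rho)$ with $\cM(\sigma)>t>0$. Replacing $\sigma$ by $\sigma_\tau$ with $\tau$ near one, we may assume that it is regular. By Lemma~\ref{lem:qfi} and truncation, $w_\sigma(Y,1)>t$ for some mode $a_\mu$ and some bounded $Y$. Treating the other modes as memory, Proposition~\ref{prop} gives $\eta_D>t/(1+t)$. Hence $\cM_D\le\eta_D/(1-\eta_D)$. Equation~\eqref{cr} then shows that no variance below $(1-\eta_D)/2$ is reachable.
\end{proof}

\subsection{Proof of Theorem~2}
\begin{proof}
The bound $\cM_D\le\cH$ follows from parts 3 and 4 of Theorem~\ref{thm:H}, and $\cM\le\cM_D$ is trivial.

Let $0<t<\cH(\rho)$. There are a mode $a$ and $u,v\in\cD$ with $q_t(u,v)<0$. After a small perturbation of $v$ and a common rescaling, we may assume $\bra v\rho\ket v=1$, so that $q_0(u,v)<-t$. Reflect a fraction $\tau$ of the mode $a$ into a vacuum mode $b$. Keep $b$, move all the original modes to the memory, and map them onto a qubit with an operator proportional to $(\ket1\bra v+\sqrt\tau\ket0\bra u)(1-\tau)^{-a^\dagger a/2}$. This operator is bounded because $u,v\in\cD$. The overall Kraus operator is proportional to
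$$
K_\tau=\sum_{k\ge0}\frac{\tau^{k/2}}{\sqrt{k!}}\,\ket k_b\otimes\big(\ket1\bra v+\sqrt\tau\,\ket0\bra u\big)a^k,\qquad bK_\tau=\sqrt\tau K_\tau a .
$$
Put $\omega=K_\tau\rho K_\tau^\dagger$, and let $Y=\ket0\bra1$ act on the qubit. For $f\in\cD$, the sequence $\|a^{\dagger k}f\|^2/k!$ grows only polynomially in $k$. Hence $\omega$ has finite energy, $\Tr\omega=1+O(\tau)$, and
$$
\Tr[\omega YY^\dagger]=\tau\bra u\rho\ket u+O(\tau^2),\quad
\Tr[\omega Y^\dagger b]=\tau\bra ua\rho\ket v+O(\tau^2),\quad
\Tr[\omega b^\dagger b]=\tau\bra va\rho a^\dagger\ket v+O(\tau^2).
$$
For the mode $b$ of the normalized state, this gives
$$w_\omega(Y,1)=-\tau q_0(u,v)+O(\tau^2)>\tau t$$
for all small $\tau$. By Proposition~\ref{prop} and Theorem~\ref{thm:rate}, $\cM_D(\rho)>\tau t>0$.

For the limit, we use $a\,s^{\hat N/2}=\sqrt s\,s^{\hat N/2}a$. It shows that the form $q_{st}(u,v)$ of $\rho_s$ is proportional to the form $q_t(s^{\hat N/2}u,s^{(\hat N+1)/2}v)$ of $\rho$, for all $t$, $u$, and $v$. So $\cM_D(\rho_s)\le\cH(\rho_s)=s\,\cH(\rho)$. Now fix $0<\lambda<1$, and run the protocol above on $\rho_s$ with reflectivity $\lambda$ and the vectors $s^{(1-\hat N)/2}u$ and $s^{-\hat N/2}v$. Its output is proportional to $K_{\lambda s}\rho K_{\lambda s}^\dagger$. Thus $\cM_D(\rho_s)>\lambda st$ for all small $s$. Letting $\lambda\to1$ and $t\to\cH(\rho)$ completes the proof.
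\end{proof}

\section{Distillable metrological power of quantum states}
\subsection{Fock-diagonal states and proof of Corollary~\ref{cor:bound}}
For $\rho=\sum_kp_k\ket k\bra k$, the form $q_t$ couples the $(k-1)$th component of $u$ only to the $k$th component of $v$. Apart from a nonnegative term in the zeroth component of $v$, it is the direct sum of the blocks
$$
\begin{pmatrix}p_{k-1}&\sqrt k\,p_k\\ \sqrt k\,p_k&\;(k+1)p_{k+1}+tp_k\end{pmatrix},\qquad k\ge1 .
$$
This gives Eq.~\eqref{klyshko}. With $m_k=k!\,p_k$, we have $\cH=0$ exactly when $m_k^2\le m_{k-1}m_{k+1}$ for all $k\ge1$.

For $\rho_b$ the sequence $m_k$ is proportional to $4,4,4,8,16,32,\dots$. Its successive ratios do not decrease, so $\cH(\rho_b)=0$. A classical state would have $m_k=\int d\alpha\,P(\alpha)e^{-|\alpha|^2}|\alpha|^{2k}$, and therefore
$$
0\le\int d\alpha\,P(\alpha)\,e^{-|\alpha|^2}(|\alpha|^2-2)^4=16m_0-32m_1+24m_2-8m_3+m_4 .
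$$
For $\rho_b$ the right side equals $-16/(5+e^2)$, so $\rho_b$ is nonclassical. The example is modeled on weighted shifts that are hyponormal but not subnormal~\cite{Stampfli}.

\subsection{Pure states and lossy Fock states}
If $\psi$ is not coherent, neither is $\psi_\tau$, so we may take $\psi$ regular. Then $\phi=(a-\av a)\psi\neq0$ for some mode $a$. The choice $Y=-\lambda\ket\phi\bra\psi$ gives $w(Y,1)=2\lambda\|\phi\|^2-\av{a^\dagger a}$, which is unbounded in $\lambda$. By Proposition~\ref{prop}, $\eta_D=1$.

Subtracting $k-1$ photons from $\cL_\eta(\ket k\bra k)$ gives $s_\eta$, by Eq.~\eqref{comm}. Together with Theorem~\ref{thm:rate} and part 5 of Theorem~\ref{thm:H}, this gives $\cM_D=\cH=\eta/(1-\eta)$. The spectral formula gives $I_F(s_\eta,X)/2=1+2\eta(2\eta-1)$ for every quadrature $X$.

\subsection{Gaussian states}
We may center the state. The quadrature vector $\boldsymbol R=(x_1,p_1,\dots)^T$ then has $\av{R_kR_l}=(V+i\Omega)_{kl}/2$. With the projector $\Pi=(\openone+i\Omega)/2$, the matrix in Eq.~\eqref{gauss} equals $V+i\Omega-2(1-\eta)\Pi$. Let $\eta_0\le1$ be the minimum in Eq.~\eqref{gauss}. If $\eta_0=0$, the state is classical. Otherwise it is $\cL_{\eta_0}$ of the Gaussian state with covariance matrix $[V-(1-\eta_0)\openone]/\eta_0$. In both cases $\cH\le\eta_0/(1-\eta_0)$.

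For $0<\eta<\eta_0$ there is a complex vector $z$ with $\|\Pi z\|=1$ and $z^\dagger(V+i\Omega)z<2(1-\eta)$. The range of $\Pi$ is spanned by the vectors $(1,-i)^T/\sqrt2$ of the individual modes, so $a=(\Pi z)^\dagger\boldsymbol R$ is one of the modes $a_\mu$. The form $d=z^T\boldsymbol R$ satisfies $[a,d]=1$ and $\av{d^\dagger d}<1-\eta$. Taking $c=d^\dagger/(1-\eta)$ in Eq.~\eqref{rld} gives $w(c-a,1)>\eta/(1-\eta)$. By truncation and Proposition~\ref{prop}, $\eta_D>\eta$. Hence $\eta_D=\eta_0$ and $\cM_D=\cH$. For one mode, setting the determinant to zero gives $\eta_0=(V_+-1)(1-V_-)/(V_++V_--2)$.

\subsection{Decohered cat states}
Take $\alpha>0$. The form $q_t$ depends only on the overlaps of $u$ and $v$ with $\ket{\pm\alpha}$, and these overlaps are arbitrary. Up to normalization, its matrix is
$$
\begin{pmatrix}G&\alpha ZG\\ \alpha GZ&\;\alpha^2ZGZ+tG\end{pmatrix},\qquad
G=\begin{pmatrix}1&\Gamma\\ \Gamma&1\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
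$$
The Schur complement has eigenvalues $\alpha^2(1\mp\Gamma)+t(1\pm\Gamma)-\alpha^2(1\pm\Gamma)^2/(1\mp\Gamma)$. Hence $\cH=h:=4\alpha^2|\Gamma|/(1-\Gamma^2)$.

To attain $h$ we may assume $\Gamma>0$, since subtracting a photon reverses the sign of $\Gamma$. Then
$$\rho_\Gamma^{\otimes n}\propto\mathbb E\,\ket{\epsilon_1\alpha,\dots,\epsilon_n\alpha}\bra{\epsilon_1'\alpha,\dots,\epsilon_n'\alpha},$$
where the $(\epsilon_i,\epsilon_i')$ are independent pairs of uniform signs with correlation $\kappa=(1-\Gamma)/(1+\Gamma)$. Isolate the symmetric mode. In each ket, the other modes are in one of finitely many coherent states. Distinct coherent states are linearly independent, so some vector has the same nonzero overlap with all of them. Projecting on that vector leaves $\mathbb E\ket{\beta_n}\bra{\beta_n'}$, with real coherent amplitudes $\beta_n=\alpha\sum_i\epsilon_i/\sqrt n$ and $\beta_n'=\alpha\sum_i\epsilon'_i/\sqrt n$.

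The map $(\beta,\beta')\mapsto\ket\beta\bra{\beta'}$ is bounded and continuous in trace norm. By the classical central limit theorem and $h=\alpha^2(1-\kappa^2)/\kappa$, the state converges to a multiple of
$$
\int d\beta\,d\beta'\,g(\beta)g(\beta')\,e^{-(\beta-\beta')^2/2h}\ket\beta\bra{\beta'},\qquad g(\beta)=e^{-(1/\kappa-1)\beta^2/2h}.
$$
With $\eta=h/(1+h)$, this is $\cL_\eta(\ket\phi\bra\phi)$ for $\ket\phi=\int d\beta\,g(\beta)\ket{\beta/\sqrt\eta}$, a squeezed vacuum with nonzero squeezing. Equation~\eqref{gauss} assigns $\eta_D=\eta$ to this Gaussian state. Thus $\cM_D(\rho_\Gamma)\ge h$, which proves Eq.~\eqref{cat}. A lossy cat has $\alpha=\sqrt\eta\,|\alpha_0|$ and $|\Gamma|=e^{-y}$, which gives the formula in the main text.

\subsection{The state $\rho_c$}
Every quadrature has variance $25/2$ in the state $\psi$ of Eq.~\eqref{counter}. By convexity of the QFI,
$$\tfrac12I_F(\rho_c,X)\le\tfrac{99}{100}\cdot\tfrac34+\tfrac{25}{100}=\tfrac{397}{400}<1,$$
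so $\cM(\rho_c)=0$. The number operator preserves the span of $\ket0$ and $\ket1$, where it commutes with $s_{1/4}$. Therefore $I_F(\rho_c,a^\dagger a)=\frac4{100}\mathrm{Var}(\psi,a^\dagger a)=4$, whereas $4\av{a^\dagger a}=1.47$.

\section{Proof of Theorem~4}
\begin{proof}
The lower bound follows the large-displacement argument of Ref.~\cite{Kwon}. By Theorem~\ref{thm:rate}, $\cR(\rho)$ contains centered Gaussian states with $\av{x^2}$ arbitrarily close to $(1-\eta_D)/2$. Displace such a state so that $\av p=p_0$. Since $i[a^\dagger a,x]=p$, truncations of $L=p_0x/\av{x^2}$ in Eq.~\eqref{var} give $I_F\ge p_0^2/\av{x^2}$. Meanwhile $4\av{a^\dagger a}=2p_0^2+O(1)$. Letting $p_0\to\infty$ shows that the supremum is at least $1/(1-\eta_D)=1+\cM_D$.

For the upper bound, write $a=a_1$ and let $\sigma\in\cR(\rho)$ satisfy $I_F(\sigma,a^\dagger a)>4(1+t)\av{a^\dagger a}$ with $t>0$. The QFI is lower semicontinuous and $\av{a^\dagger a}_{\sigma_\tau}\to\av{a^\dagger a}_\sigma$, so we may assume that $\sigma$ is regular. By Lemma~\ref{lem:qfi} and truncation, $w_\sigma(U,a^\dagger)>t$ for some bounded $U$. Introduce a memory qubit and put
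$$
F=a\otimes\ket1+\epsilon\,1\otimes\ket0,\qquad\omega=F\sigma F^\dagger,\qquad Y=\epsilon^{-1}U\otimes\ket0\bra1 .
$$
The state $\omega$ is reachable by Lemma~\ref{lem:tap}. With averages taken in $\sigma$,
$$
\Tr\omega=\av{a^\dagger a}+\epsilon^2,\quad
\Tr[\omega YY^\dagger]=\av{UU^\dagger},\quad
\Tr[\omega Y^\dagger a]=\av{a^\dagger U^\dagger a},\quad
\Tr[\omega a^\dagger a]=\av{a^{\dagger2}a^2}+\epsilon^2\av{a^\dagger a}.
$$
Hence $w_\omega(Y,1)\to w_\sigma(U,a^\dagger)>t$ as $\epsilon\to0$. Moving the other modes to the memory and applying Proposition~\ref{prop} and Theorem~\ref{thm:rate}, we obtain $\cM_D(\rho)>t$.
\end{proof}

\end{document}
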